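\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\mathbf s}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[The sharp range for Carleson embeddings with loss]{The sharp range for Carleson embeddings with loss and Ces\`aro-type operators on Bergman spaces of tube and Siegel domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A36, 32M15, 42B35}
\keywords{Bergman space, Carleson measure, Ces\`aro-type operator, symmetric cone, homogeneous Siegel domain}

\begin{abstract}
We find all the exponents $0<q<p<\infty$ for which Luecking's condition characterizes the embeddings $A^p_\nu\subset L^q(\mu)$ on a tube domain over a symmetric cone: it does so if and only if $p<2+2\nu/(\frac nr-1)$. In general this range includes exponents for which no weighted Bergman projection is bounded. We obtain the sharp range on every homogeneous Siegel domain, and we show that it also governs pointwise multipliers and Ces\`aro-type operators.
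\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be an irreducible symmetric cone of rank $r\ge2$ with determinant function $\Delta$ (see \cite{FK}), and let $\D=\R^n+i\Omega$. The simplest examples are the Lorentz cones $\Lambda_n$, $n\geq 3$, for which $r=2$ and $\Delta(y)=y_1^2-y_2^2-\dots-y_n^2$. For $\nu>\frac nr-1$ and $0<p<\infty$, put
$$dV_\nu(x+iy)=\Delta^{\nu-\frac nr}(y)\,dx\,dy,\qquad L^p_\nu=L^p(\D,dV_\nu),$$
and write $\|\cdot\|_{p,\nu}$ for the corresponding (quasi-)norm. The holomorphic functions in $L^p_\nu$ form the Bergman space $A^p_\nu$, and $P_\nu$ stands for the orthogonal projection of $L^2_\nu$ onto $A^2_\nu$.

A positive Borel measure $\mu$ on $\D$ is a $q$-Carleson measure for $A^p_\nu$ if
\begin{equation}\label{eq:C}
\int_\D|f|^q\,d\mu\le C\|f\|_{p,\nu}^q,\qquad f\in A^p_\nu .
\end{equation}
We are concerned with embeddings with loss, that is, with the case $q<p$. In the unit disc they were described by D. Luecking \cite{L1} in terms of the averages $\hat\mu_\delta(z)=\mu(B_\delta(z))/V_\nu(B_\delta(z))$ over Bergman balls. His condition reads
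\begin{equation}\label{eq:L}
\hat\mu_\delta\in L_\nu^{p/(p-q)}.
\end{equation}
For tube domains, C. Nana and B. F. Sehba settled the case $1\le p\le q$ and obtained the following result \cite[Theorem 3.8]{NS}.

\begin{theorem}[Nana--Sehba]\label{thm:NS}
Let $1\le q<p<\infty$. Then \eqref{eq:L} implies \eqref{eq:C}. The converse holds provided that $P_\alpha$ is bounded on $L^p_\nu$ for some large $\alpha$.
\end{theorem}

M. Calzi and M. M. Peloso \cite{CP2} extended this theorem to mixed-norm Bergman spaces on homogeneous Siegel domains. Their converse is also conditional: it assumes that the atomic synthesis operator is bounded. For the links between this property and Bergman projections, whose range of boundedness is essentially known only for Lorentz cones, see \cite{CP4}. For the spaces $A^p_\nu$ above, either hypothesis forces
$$p<\tilde p_\nu:=\frac{\nu+\frac{2n}r-1}{\frac nr-1}$$
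(see Remark \ref{rem:range}). As far as we know, the necessity of \eqref{eq:L} has been neither proved nor disproved when these hypotheses fail.

In this paper we decide the question for all exponents. We prove in Theorem \ref{thm:main} that, for $0<q<p<\infty$, \emph{conditions \eqref{eq:C} and \eqref{eq:L} are equivalent if and only if}
\begin{equation}\label{eq:crit}
p<p^*_\nu:=2+\frac{2\nu}{\frac nr-1}.
\end{equation}
We have $p_\nu^*-\tilde p_\nu=(\nu-1)/(\frac nr-1)$, and $\nu>1$ is automatic unless $\Omega=\Lambda_3$. Thus Luecking's theorem survives beyond any range that Bergman projections or atomic decompositions could provide. For instance, for Lebesgue measure on the tube over $\Lambda_3$, the earlier hypotheses need $p<7$, whereas the true range is $p<8$. For $p\ge p^*_\nu$, endpoint included, the theorem fails: we construct a measure that is $q$-Carleson for every $q<p$ and whose averages equal $1$ on a set of infinite volume. The proofs cost no more on an arbitrary homogeneous Siegel domain with a vector weight, so we give them in that generality. The critical exponent is then \eqref{eq:critgen}. We do not treat mixed norms, and we do not offer a substitute for \eqref{eq:L} when $p\ge p_\nu^*$.

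Our second topic is the Ces\`aro-type operator of \cite{NS}, studied further in \cite{CP3}. Let $\Box=\Delta(\frac1i\frac{\partial}{\partial x})$. The Besov space $\mathcal B^q_\nu$ consists of the holomorphic functions $F$, taken modulo the kernel of $\Box^n$, such that $\Delta^n(\im z)\Box^nF\in L^q_\nu$. For $g$ holomorphic, $T_gf$ is the class defined by $\Box^n(T_gf)=f\,\Box^ng$. Under the hypothesis of Theorem \ref{thm:NS}, it is shown in \cite{NS} that $T_g:A^p_\nu\to\mathcal B_\nu^q$ is bounded exactly when $g\in\mathcal B^s_\nu$, $\frac1s=\frac1q-\frac1p$. We prove that this criterion, too, is valid if and only if $p<p_\nu^*$.

Below $p^*_\nu$ we use Luecking's random sums of kernels \cite{L1}. We estimate their norms through a square function, a device familiar from Hardy spaces \cite{L2}. This leads to a positive operator on $L^{p/2}_\nu$, which yields to the Schur test with generalized powers, as in \cite{BT,S}. The main work is the failure for $p\ge p_\nu^*$. If \eqref{eq:L} were necessary, functions in $A^p_\nu$ could concentrate near large pieces of an orbit of a nilpotent group of automorphisms. Averaging over that group would produce a nonzero invariant positive kernel with a certain integrability, and we show that there is no such kernel. The Gaussian integral used in this last step is the one underlying the description of positive Riesz distributions \cite{Gi2,I1}. The number $p^*_\nu$ itself has appeared before, in \cite{BBGR}, as an obstruction to the boundedness of $P_\nu$.

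Section 2 collects the facts we need about cones, Siegel domains and kernels. Carleson embeddings are treated in Section 3, and multipliers and Ces\`aro-type operators in Section 4.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the domain and on fixed parameters, and $A\simeq B$ if also $B\lesssim A$.

\section{Preliminary results}

Everything in this section is known. From now on, $\D$ is any homogeneous Siegel domain.

\subsection{Homogeneous cones and Siegel domains}
We use Ishi's realization of homogeneous cones by matrices (\cite{I2}; see also \cite[Section 3.2]{GI}, where the blocks are listed in the opposite order). Up to a linear isomorphism, every homogeneous cone $\Omega$ of rank $r$ has the following form. There are vector spaces $V_{jk}$, $1\le j<k\le r$, of real $M_j\times M_k$ matrices. The space $V$ consists of the symmetric block matrices whose diagonal blocks are scalar and whose $(j,k)$ block lies in $V_{jk}$ for $j<k$. The cone $\Omega$ is the set of positive definite elements of $V$. The upper triangular block matrices with positive scalar diagonal blocks and with $(j,k)$ block in $V_{jk}$ form a group $H$. It acts on $V$ by $h\cdot y=hyh^T$, simply transitively on $\Omega$.

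Let $N\subset H$ be the subgroup with identity diagonal blocks. Let $c_j\in V$ be the projection on the $j$th block and $e=c_1+\dots+c_r$. We identify $t\in T:=(0,\infty)^r$ with $\sum t_jc_j$, and we put $(x|\xi)=\operatorname{tr}(x\xi)$. Set
$$m_j=\sum_{k>j}\dim V_{jk},\qquad m'_j=\sum_{k<j}\dim V_{kj},\qquad \tau_j=1+\frac{m_j+m_j'}2 .$$
Each $y\in\Omega$ is uniquely of the form $u\cdot t$ with $u\in N$ and $t\in T$, and the generalized powers are $\Delta^{\bs}(y)=\prod t_j^{s_j}$, $\bs\in\R^r$. They extend holomorphically, without zeros, to $\Omega+iV$. A real number used as an exponent is identified with a constant vector.

Let $U$ be a finite-dimensional complex vector space, possibly zero, and let $\Phi:U\times U\to V+iV$ be Hermitian, with $\Phi(\zeta,\zeta)\in\overline\Omega\setminus\{0\}$ for $\zeta\neq0$. For $z=(z',z'')$ and $w=(w',w'')$ in $(V+iV)\times U$, put
$$Y(z,w)=\frac{z'-\overline{w'}}{2i}-\Phi(z'',w''),\qquad \D=\{z:Y(z,z)\in\Omega\}.$$
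We regard the tube $V+i\Omega$ as the slice $z''=0$ of $\D$. Up to a linear isomorphism, the homogeneous Siegel domains are those for which $H$ also acts linearly on $U$ with $\Phi(h\zeta,h\zeta')=h\cdot\Phi(\zeta,\zeta')$ (see \cite{Gi1,PS,I2,CP1}). The maps
$$z\mapsto\big(z'+x+i\Phi(\zeta,\zeta)+2i\Phi(z'',\zeta),\ z''+\zeta\big),\qquad x\in V,\ \zeta\in U,$$
form a group $\mathcal N$, and the solvable group $G=\mathcal N\rtimes H$ acts simply transitively on $\D$. Its derived group
$$G_0=\mathcal N\rtimes N$$
is a connected nilpotent Lie group, hence unimodular. We write $dg$ and $|\cdot|$ for its Haar measure.

For $z,w\in\D$ we abbreviate $\Delta^\bs(z,w)=\Delta^\bs(Y(z,w))$ and $\Delta^\bs(z)=\Delta^\bs(z,z)$. The modulus of $\Delta^\bs(z,w)$ is symmetric in $z$ and $w$, and
\begin{equation}\label{eq:hom}
\Delta^\bs(gz,gw)=\Delta^\bs(g(ie))\,\Delta^\bs(z,w),\qquad g\in G .
\end{equation}
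The factor $\Delta^\bs(g(ie))$ equals $1$ for $g\in G_0$. There is $b\in[0,\infty)^r$ such that the real determinant of $h\in H$ on $U$ is $\Delta^b(h\cdot e)$. Put $\omega=\tau+b$. If $dV$ is Lebesgue measure, then $d\lambda=\Delta^{-\tau-\omega}(z)\,dV$ is $G$-invariant. For $\nu\in\R^r$ let
$$dV_\nu=\Delta^{\nu-\tau}(z)\,dV=\Delta^{\nu+\omega}(z)\,d\lambda,$$
and define $L^p_\nu$ and $A^p_\nu$ as before. We always assume that $\nu_j>m_j/2$ for all $j$, since otherwise $A^p_\nu=\{0\}$ \cite[Proposition 3.5]{CP1}. The critical exponent is
\begin{equation}\label{eq:critgen}
p_\nu^*=2+2\min_{j:\,m_j'>0}\frac{2\nu_j-m_j}{m'_j}\in(2,\infty].
\end{equation}
It is infinite only when all the $m_j'$ vanish, that is, when $\Omega=(0,\infty)^r$.

For the domains of the introduction, $U=\{0\}$ and $\Delta^1$ is the determinant function. Moreover $m_j=(r-j)d$ and $m'_j=(j-1)d$, where $(r-1)\frac d2=\frac nr-1$, so that $\tau=\omega=\frac nr$. For scalar $\nu$ the minimum in \eqref{eq:critgen} is attained at $j=r$, and we recover \eqref{eq:crit}.

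The map $(g,t)\mapsto g(it)$ is a diffeomorphism of $G_0\times T$ onto $\D$. With $dg$ suitably normalized, we have for $F\geq 0$
\begin{equation}\label{eq:polar}
\int_\D F\,dV_\nu=\int_T\int_{G_0}F(g(it))\,dg\,d\vartheta(t),
\end{equation}
where
$$d\vartheta(t)=\prod_{j=1}^rt_j^{\beta_j}\frac{dt_j}{t_j},\qquad\beta_j=\nu_j+\frac{m_j'-m_j}2 .$$
Indeed, $dV$ is the product of the Haar measure of $\mathcal N$ and of $dy$, where $y=Y(z,z)$. The measure $\Delta^{-\tau}(y)dy$ is a left Haar measure of $H$, and conjugation by $t^{1/2}$ multiplies the Haar measure of $N$ by $\prod t_j^{(m_j-m'_j)/2}$.

\subsection{Bergman metric and kernel functions}
The Bergman distance $d(z,w)$ is $G$-invariant, and its balls $B_\delta(z)$ are relatively compact in $\D$. A family $\{z_k\}$ is $\delta$-separated if $d(z_k,z_{k'})\ge\delta$ for $k\ne k'$. For $\alpha>0$ we put
$$\kappa_\alpha(z,w)=\Delta^\alpha(w)\Delta^{-\alpha}(z,w).$$
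By \eqref{eq:hom}, $\kappa_\alpha(gz,gw)=\kappa_\alpha(z,w)$ for $g\in G$. Each assertion of the next lemma reduces to the case $z=ie$ under the action of $G$. There, (i) follows from compactness, (ii) from the plurisubharmonicity of $|f|^p$, and (iii) from a comparison of $\lambda$-volumes.

\begin{lemma}\label{lem:local}
Let $\delta,R,p,\alpha>0$ and $\bs\in\R^r$. The following hold uniformly in $z\in\D$.
\begin{itemize}
\item[(i)] $V_\nu(B_R(z))\simeq\Delta^{\nu+\omega}(z)$. If $d(z,w)\le R$, then $\Delta^\bs(w)\simeq\Delta^\bs(z)$ and $|\kappa_\alpha(z,w)|\simeq1$.
\item[(ii)] $|f(z)|^p\lesssim\int_{B_\delta(z)}|f|^p\,d\lambda$ for every holomorphic $f$.
\item[(iii)] The number of points of a $\delta$-separated family in $\overline{B_R(z)}$ is bounded by a constant depending on $\delta$ and $R$.
\end{itemize}
\end{lemma}

We need the following formula of Forelli--Rudin type (see \cite{BT}, \cite[Section 2]{CP1}, and \cite[Section 2.2]{BBGRS} for symmetric cones and scalar weights).

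\begin{lemma}\label{lem:FR}
If $s_j>m_j/2$ and $\alpha>s_j+\omega_j+m_j'/2$ for all $j$, then there is a constant $0<C<\infty$ such that
$$\int_\D|\Delta^{-\alpha}(z,w)|\,dV_\bs(w)=C\,\Delta^{\bs+\omega-\alpha}(z),\qquad z\in\D .$$
\end{lemma}

Finally, $\mathbb E$ denotes the average over independent random signs $\epsilon_k$. Khinchine's inequality states that $\mathbb E|\sum\epsilon_kx_k|^p\simeq(\sum|x_k|^2)^{p/2}$ for $0<p<\infty$ and finitely many complex numbers $x_k$.

\section{Carleson measures for weighted Bergman spaces}

We prepare one tool for each side of the critical exponent, and then prove the main theorem.

\subsection{Sums of kernel functions}
The following estimate takes the place of the atomic decomposition.

\begin{lemma}\label{lem:sum}
Let $0<\rho<p^*_\nu/2$ and $\delta>0$, and let $\alpha$ be large enough. Then for every finite $\delta$-separated family $\{z_k\}$ and all $a_k\ge0$,
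$$\int_\D\Big(\sum_ka_k|\kappa_\alpha(z,z_k)|\Big)^\rho dV_\nu(z)\lesssim\sum_ka_k^\rho\,\Delta^{\nu+\omega}(z_k).$$
\end{lemma}

\begin{proof}
For $\rho\le1$ this follows from the subadditivity of $x\mapsto x^\rho$ and Lemma \ref{lem:FR}. Let $\rho>1$. The hypothesis means that $2\nu_j-m_j>(\rho-1)m_j'$ for all $j$, so we can choose $\bs$ with
$$s_j>m'_j/2,\qquad\nu_j-(\rho-1)s_j>m_j/2\qquad(1\le j\le r).$$
Apply Lemma \ref{lem:local}(ii) to $w\mapsto\Delta^{-\alpha}(w,z)$ on the disjoint balls $B_{\delta/2}(z_k)$. With Lemma \ref{lem:local}(i) and Lemma \ref{lem:FR}, this gives for large $\alpha$
$$\sum_k|\kappa_\alpha(z,z_k)|\Delta^{-\bs}(z_k)\lesssim\int_\D|\Delta^{-\alpha}(z,w)|\,dV_{\alpha-\bs-\omega}(w)=C\Delta^{-\bs}(z).$$
Hence, by H\"older's inequality,
$$\Big(\sum_ka_k|\kappa_\alpha(z,z_k)|\Big)^\rho\lesssim\Delta^{-(\rho-1)\bs}(z)\sum_ka_k^\rho\,\Delta^{(\rho-1)\bs}(z_k)|\kappa_\alpha(z,z_k)| .$$
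We conclude by integrating against $dV_\nu$, since Lemma \ref{lem:FR} gives, for large $\alpha$,
\[
\int_\D|\kappa_\alpha(z,z_k)|\,dV_{\nu-(\rho-1)\bs}(z)=C\Delta^{\nu+\omega-(\rho-1)\bs}(z_k).\qedhere
\]
\end{proof}

\subsection{Invariant kernels and lack of concentration}
By a \emph{positive kernel} we mean a function $K$ on $\D\times\D$, holomorphic in $(z,\overline w)$, such that all the finite matrices $(K(z_k,z_{k'}))$ are positive semidefinite.

\begin{proposition}\label{prop:rigid}
Let $0<p<\infty$. Suppose that $K\not\equiv0$ is a positive kernel such that $K(gz,gw)=K(z,w)$ for all $g\in G_0$ and
\begin{equation}\label{eq:Kint}
\int_TK(it,it)^{p/2}\,d\vartheta(t)<\infty .
\end{equation}
Then $p<p^*_\nu$.
\end{proposition}

\begin{proof}
\emph{Step 1: a Laplace transform.} Let $z,w$ belong to the slice $V+i\Omega$. The function $c\mapsto K(z+c,w+\overline c)$ is holomorphic on a convex tube containing $V$. It is constant on $V$, hence constant. Taking $c=-(z+\overline w)/2$, we get
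$$K(z,w)=\psi\Big(\frac{z-\overline w}2\Big),$$
where $\psi(z)=K(z,-\overline z)$ is holomorphic on $V+i\Omega$. For $y\in\Omega$, the function $x\mapsto\psi(x+iy)$ is therefore positive definite. By Bochner's theorem it equals $\int_Ve^{i(x|\xi)}d\sigma_y(\xi)$ for a finite positive measure $\sigma_y$, and $|\psi(x+iy)|\le\psi(iy)$. For $\eta\in C_c^\infty(V)$ put $\hat\eta(z)=\int_V\eta(\xi)e^{-i(z|\xi)}d\xi$. Fourier inversion gives
$$\int_V\psi(x+iy)\hat\eta(x+iy)\,dx=(2\pi)^{\dim V}\int_V\eta(\xi)e^{(y|\xi)}d\sigma_y(\xi),$$
and the left-hand side does not depend on $y$, by Cauchy's theorem. Thus the positive Radon measure $d\sigma=e^{(y|\xi)}d\sigma_y$ does not depend on $y$, and
$$K(iy,iy)=\psi(iy)=\int_Ve^{-(y|\xi)}\,d\sigma(\xi),\qquad y\in\Omega.$$
Since $\psi$ is $N$-invariant and determines $\sigma$, the measure $\sigma$ is invariant under the adjoints of the maps $y\mapsto u\cdot y$, $u\in N$. Also $\sigma\ne0$. Otherwise $K(z,z)$ would vanish on $G_0(iT)=\D$, and $K$ would be zero.

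\smallskip
\emph{Step 2: faces of the cone.} Let $C_j$ be the set of positive semidefinite elements of $V$ which are supported in the first $j$ block rows and columns, with $C_0=\{0\}$. Consider the open sets
$$X_j=\{\xi\in V:(y|\xi)>0\text{ for all }y\in C_j\setminus\{0\}\},\qquad X_0=V.$$
Let $W_j$ be the space of block matrices whose $(k,j)$ block lies in $V_{kj}$ for $k<j$, and whose other blocks vanish. Its dimension is $m'_j$. For $v\in W_j$ put $u_v=e+v\in N$. Then $u_vu_{v'}=u_{v+v'}$, the map $y\mapsto u_v\cdot y$ fixes every $y$ whose $j$th block row vanishes, and
\begin{equation}\label{eq:uv}
u_v\cdot c_j=c_j+v+v^T+vv^T .
\end{equation}
In particular $vv^T\in C_{j-1}\setminus\{0\}$ for $v\ne0$. We claim that every $y\in C_j$ can be written as
\begin{equation}\label{eq:schur}
y=t\,u_v\cdot c_j+y',\qquad t\ge0,\quad v\in W_j,\quad y'\in C_{j-1}.
\end{equation}
Let $t$ be the scalar in the $j$th diagonal block of $y$. If $t=0$, then $y\in C_{j-1}$. If $t>0$, let $tv$ be the part of the $j$th block column of $y$ lying above the diagonal. Then $y'=y-t\,u_v\cdot c_j$ is supported in the first $j-1$ block rows and columns. It is positive semidefinite because $tc_j+y'=u_{-v}\cdot y$ is.

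\smallskip
\emph{Step 3: induction.} Let $1\le j\le r$ and assume that $\sigma$ is concentrated on $X_{j-1}$, which is true for $j=1$. We show that
\begin{equation}\label{eq:beta}
\beta_j>pm_j'/4
\end{equation}
and that $\sigma$ is concentrated on $X_j$. This will finish the proof, because the inequalities \eqref{eq:beta} for $1\le j\le r$ say that $p<p_\nu^*$.

By \eqref{eq:Kint} and Fubini's theorem, there is $y_0=\sum_{k\ne j}t_kc_k$, with all $t_k>0$, such that
\begin{equation}\label{eq:Jint}
\int_0^\infty J(t)^{p/2}\,t^{\beta_j}\frac{dt}t<\infty,\qquad J(t):=\psi\big(i(tc_j+y_0)\big).
\end{equation}
Let $\xi_v$ be defined by $(y|\xi_v)=(u_v\cdot y|\xi)$ for $y\in V$. As $u_v$ fixes $y_0$ and the points of $C_{j-1}$, the maps $\xi\mapsto\xi_v$ preserve the set $X_{j-1}$ and the measure $d\sigma'=e^{-(y_0|\xi)}d\sigma$.

For $\xi\in X_{j-1}$ put $Q_\xi(v)=(u_v\cdot c_j|\xi)$. By \eqref{eq:uv}, this is a quadratic polynomial on $W_j$ with positive definite quadratic part. Let $\theta(\xi)$ be its minimum. Completing the square, we find
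$$Z_t(\xi):=\int_{W_j}e^{-tQ_\xi(v)}dv=t^{-m_j'/2}e^{-(t-1)\theta(\xi)}Z_1(\xi),\qquad0<Z_1(\xi)<\infty.$$
(If $W_j=\{0\}$, then $dv$ is the unit mass.) Moreover $Q_{\xi_v}(v')=Q_\xi(v+v')$, so that $Z_1(\xi_v)=Z_1(\xi)$. In the integral $J(t)=\int e^{-tQ_\xi(0)}d\sigma'(\xi)$ we insert the factor $1=Z_1(\xi)^{-1}\int e^{-Q_\xi(-v)}dv$, apply Tonelli's theorem and replace $\xi$ by $\xi_v$:
\begin{align*}
J(t)&=\int_{W_j}\int_{X_{j-1}}e^{-tQ_\xi(0)}e^{-Q_\xi(-v)}\frac{d\sigma'(\xi)}{Z_1(\xi)}\,dv\\
&=\int_{W_j}\int_{X_{j-1}}e^{-tQ_\xi(v)}e^{-Q_\xi(0)}\frac{d\sigma'(\xi)}{Z_1(\xi)}\,dv
=t^{-m'_j/2}\int_{X_{j-1}}e^{-(t-1)\theta(\xi)}\,d\sigma''(\xi).
\end{align*}
Here $d\sigma''=e^{-(c_j+y_0|\xi)}d\sigma$ is a finite measure with the same null sets as $\sigma$.

For $0<t\le1$ the last integral is at least $\int e^{-|\theta|}d\sigma''>0$. Hence the convergence of \eqref{eq:Jint} at $0$ gives \eqref{eq:beta}. For $t\ge1$ the same integral is at least $\sigma''(\{\theta\le0\})$. In view of \eqref{eq:beta}, the convergence of \eqref{eq:Jint} at infinity forces $\sigma''(\{\theta\le0\})=0$. Finally, \eqref{eq:schur} shows that every $\xi\in X_{j-1}$ with $\theta(\xi)>0$ belongs to $X_j$. So $\sigma$ is concentrated on $X_j$.
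\end{proof}

To exploit this proposition we average over F\o lner sets of $G_0$, which we choose in the usual way. Let $O$ be a compact symmetric neighbourhood of the identity. Every compact subset of $G_0$ lies in some power $O^k$, and $|O^k|$ grows at most polynomially because $G_0$ is nilpotent \cite{Gu}. Hence for each $l\ge1$ there is $k_l\geq 1$ with $|O^{k_l+l}|\le(1+\frac1l)|O^{k_l}|$. The compact sets $F_l=O^{k_l}$ satisfy
\begin{equation}\label{eq:folner}
\lim_{l\to\infty}\frac{|F_lL\setminus F_l|}{|F_l|}=0\qquad\text{for every compact }L\subset G_0 .
\end{equation}
For $B\subset\D$ we write $F_lB=\{gz:g\in F_l,\ z\in B\}$. The next result says that, for $p\ge p_\nu^*$, H\"older's inequality on these sets is far from sharp for holomorphic functions.

\begin{proposition}\label{prop:conc}
Let $B\subset\D$ be a compact neighbourhood of $ie$. Then $V_\nu(F_lB)\simeq|F_l|$. If moreover $p^*_\nu\le p<\infty$, there are numbers $\varepsilon_l\to0$ with the following property. For $0<q<p$ and $f\in A_\nu^p$ with $\|f\|_{p,\nu}^p\le|F_l|$,
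$$\frac1{|F_l|}\int_{F_lB}|f|^q\,dV_\nu\lesssim\varepsilon_l^{\,a(q)},\qquad a(q)=\min\Big\{\frac q2,\frac{p-q}{p-2}\Big\}>0 .$$
\end{proposition}

\begin{proof}
There are compact neighbourhoods $T_0,T_1$ of $e$ in $T$ and a compact set $L\subset G_0$ with $iT_0\subset B\subset L(iT_1)$. Thus
\begin{equation}\label{eq:incl}
F_l(iT_0)\subset F_lB\subset F_l(iT_1)\cup(F_lL\setminus F_l)(iT_1),
\end{equation}
and the first assertion follows from \eqref{eq:polar} and \eqref{eq:folner}.

Now let $p\ge p^*_\nu$, so that $p>2$. The measures $|F_l|^{-1}\chi_{F_lB}\,dV_\nu$ have bounded mass, and $|f|^p$ has integral at most $1$ with respect to them. By H\"older's inequality it is therefore enough to treat $q=2$. In other words, given any $f_l\in A^p_\nu$ with $\|f_l\|^p_{p,\nu}\le|F_l|$, we must show that
\begin{equation}\label{eq:goal}
\frac1{|F_l|}\int_{F_lB}|f_l|^2\,dV_\nu\longrightarrow0 .
\end{equation}
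Put
$$K_l(z,w)=\frac1{|F_l|}\int_{F_l}f_l(gz)\overline{f_l(gw)}\,dg,\qquad M_l(z)=\frac1{|F_l|}\int_{G_0}|f_l(gz)|^p\,dg .$$
Each $K_l$ is a positive kernel, and H\"older's inequality gives
\begin{equation}\label{eq:KM}
|K_l(z,w)|\le M_l(z)^{1/p}M_l(w)^{1/p}.
\end{equation}
The function $M_l$ is $G_0$-invariant, since $G_0$ is unimodular. By \eqref{eq:polar},
\begin{equation}\label{eq:Mint}
\int_TM_l(it)\,d\vartheta(t)\le1 .
\end{equation}
Using \eqref{eq:polar} again, we see that the integrals of the $M_l$ over any fixed compact subset of $\D$ are bounded. Lemma \ref{lem:local}(ii), applied to $f_l\circ g$ and integrated in $g$, gives $M_l(z)\lesssim\int_{B_1(z)}M_l\,d\lambda$. So the $M_l$, and hence the $K_l$, are locally bounded uniformly in $l$.

By Montel's theorem, every subsequence of $\{K_l\}$ has a further subsequence which converges locally uniformly to a positive kernel $K$. By \eqref{eq:KM}, \eqref{eq:Mint} and Fatou's lemma, $K$ satisfies \eqref{eq:Kint}. Let $g_0\in G_0$. The symmetric difference of $F_lg_0$ and $F_l$ has measure $2|F_lg_0\setminus F_l|$, so H\"older's inequality yields
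$$|K_l(g_0z,g_0w)-K_l(z,w)|\le\Big(\frac{2|F_lg_0\setminus F_l|}{|F_l|}\Big)^{1-\frac2p}M_l(z)^{1/p}M_l(w)^{1/p}.$$
This tends to $0$ by \eqref{eq:folner}. Hence $K$ is $G_0$-invariant, and $K\equiv0$ by Proposition \ref{prop:rigid}. It follows that the whole sequence $K_l$ tends to $0$ locally uniformly. Therefore
$$\frac1{|F_l|}\int_{F_l(iT_1)}|f_l|^2\,dV_\nu=\int_{T_1}K_l(it,it)\,d\vartheta(t)\longrightarrow0 .$$
On the other hand, by H\"older's inequality and \eqref{eq:folner},
$$\frac1{|F_l|}\int_{(F_lL\setminus F_l)(iT_1)}|f_l|^2\,dV_\nu\le\Big(\frac{|F_lL\setminus F_l|\,\vartheta(T_1)}{|F_l|}\Big)^{1-\frac2p}\longrightarrow0 .$$
Together with \eqref{eq:incl}, these two limits give \eqref{eq:goal}.
\end{proof}

\subsection{Carleson embeddings with loss}
We can now state and prove our main result.

\begin{theorem}\label{thm:main}
Let $\D$ be a homogeneous Siegel domain, let $\nu_j>m_j/2$ for all $j$, and let $0<q<p<\infty$ and $\delta\in(0,1)$. Then the $q$-Carleson measures for $A^p_\nu$ are exactly the positive Borel measures $\mu$ with $\hat\mu_\delta\in L^{p/(p-q)}_\nu$ if and only if $p<p_\nu^*$. More precisely, the following hold.
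\begin{itemize}
\item[(i)] For every $p$, condition \eqref{eq:L} implies \eqref{eq:C}.
\item[(ii)] If $p<p^*_\nu$, then \eqref{eq:C} implies \eqref{eq:L}, and the best constant in \eqref{eq:C} is comparable to $\|\hat\mu_\delta\|_{p/(p-q),\nu}$.
\item[(iii)] If $p\ge p^*_\nu$, there is a Borel set $E\subset\D$, independent of $q$ and $\delta$, such that $d\mu=\chi_E\,dV_\nu$ satisfies \eqref{eq:C} while $\hat\mu_\delta=1$ on a set of infinite $V_\nu$-measure.
\end{itemize}
\end{theorem}

\begin{proof}
(i) This is the argument of \cite{L1,NS}. By Lemma \ref{lem:local}, Fubini's theorem and H\"older's inequality,
$$\int_\D|f|^qd\mu\lesssim\int_\D|f|^q\,\hat\mu_\delta\,dV_\nu\le\|\hat\mu_\delta\|_{p/(p-q),\nu}\|f\|_{p,\nu}^q .$$

(ii) Suppose that \eqref{eq:C} holds with constant $C_\mu$. Let $\{z_k\}$ be a maximal $\delta$-separated family. The balls $B_\delta(z_k)$ cover $\D$, and the balls $B_k=B_{2\delta}(z_k)$ have bounded overlap. Fix a large $\alpha$. For a finitely supported sequence $a_k\ge0$, put
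$$f_\epsilon=\sum_k\epsilon_ka_k\kappa_\alpha(\cdot,z_k),\qquad S=\sum_ka_k^2|\kappa_{2\alpha}(\cdot,z_k)| .$$
By Khinchine's inequality and Lemma \ref{lem:sum} with $\rho=p/2$,
$$\mathbb E\|f_\epsilon\|_{p,\nu}^p\simeq\int_\D S^{p/2}dV_\nu\lesssim\sum_ka_k^pV_\nu(B_k).$$
By Lemma \ref{lem:local}, $\sum_ka_k^q\chi_{B_k}\lesssim\max_ka_k^q\chi_{B_k}\lesssim S^{q/2}$. We now use Khinchine's inequality, then \eqref{eq:C}, then Jensen's inequality:
\begin{align*}
\sum_ka_k^q\mu(B_k)&\lesssim\mathbb E\int_\D|f_\epsilon|^qd\mu\le C_\mu\big(\mathbb E\|f_\epsilon\|^p_{p,\nu}\big)^{q/p}\lesssim C_\mu\Big(\sum_ka_k^pV_\nu(B_k)\Big)^{q/p}.
\end{align*}
In particular each $\mu(B_k)$ is finite. Choose $a_k=(\mu(B_k)/V_\nu(B_k))^{1/(p-q)}$ on a finite set of indices, and let this set increase. We obtain
$$\sum_k\Big(\frac{\mu(B_k)}{V_\nu(B_k)}\Big)^{\frac p{p-q}}V_\nu(B_k)\lesssim C_\mu^{\frac p{p-q}} .$$
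Since $\hat\mu_\delta\lesssim\mu(B_k)/V_\nu(B_k)$ on $B_\delta(z_k)$, it follows that $\|\hat\mu_\delta\|_{p/(p-q),\nu}\lesssim C_\mu$.

(iii) Let $B=\overline{B_2(ie)}$ and $B'=\overline{B_1(ie)}$. Apply Proposition \ref{prop:conc} to $B$, and pass to a subsequence of $\{F_l\}$ for which $\varepsilon_l\le2^{-l}$. By \eqref{eq:hom}, an element $g\in G$ multiplies $V_\nu$-volumes by $\Delta^{\nu+\omega}(g(ie))$, and this factor takes every positive value. Choose $g_l\in G$ for which it equals $1/|F_l|$. After composing the $g_l$ with translations by vectors of $V$, we may assume that the compact sets $g_lF_lB$ are pairwise disjoint. Put
$$E=\bigcup_lg_lF_lB,\qquad d\mu=\chi_E\,dV_\nu .$$
If $f\in A^p_\nu$ and $\|f\|_{p,\nu}\le1$, then $\|f\circ g_l\|_{p,\nu}^p\le|F_l|$. Therefore
$$\int_\D|f|^qd\mu=\sum_l\frac1{|F_l|}\int_{F_lB}|f\circ g_l|^q\,dV_\nu\lesssim\sum_l2^{-la(q)}<\infty,$$
which is \eqref{eq:C}. If $z\in g_lF_lB'$, then $B_\delta(z)\subset E$, and so $\hat\mu_\delta(z)=1$. The sets $g_lF_lB'$ are pairwise disjoint, and
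$$V_\nu(g_lF_lB')=V_\nu(F_lB')/|F_l|\simeq1.$$
Hence their union has infinite measure.
\end{proof}

\begin{remark}\label{rem:range}
Let us compare (ii) with Theorem \ref{thm:NS} in the setting of the introduction. If $1<p<\infty$ and $P_\alpha$ is bounded on $L^p_\nu$, then $f\mapsto P_\alpha f(ie)$ is continuous. Hence $\Delta^{-\alpha-n/r}(\cdot,ie)$ belongs to $A^{p'}_{\nu+(\alpha-\nu)p'}$. By \cite[Section 2.2]{BBGRS}, this requires
$$(p'-1)\Big(\nu+\frac nr\Big)>\frac nr-1,$$
that is, $p<\tilde p_\nu$, whatever $\alpha$ may be. Evaluating atomic sums at $ie$ leads to the discrete form of the same integrability condition. So for $\nu>1$, assertion (ii) covers the nonempty interval $\tilde p_\nu\le p<p_\nu^*$, on which the hypotheses of \cite{NS,CP2} are false.
\end{remark}

\section{Multipliers and boundedness of Ces\`aro-type operators}

The measures attached to Ces\`aro-type operators have densities built from holomorphic functions, so one might expect them to obey Luecking's condition for all $p$. We show here that they do not.

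For $\gamma\in\R$, let $\mathcal M^{p,q}_{\nu,\gamma}$ be the space of pointwise multipliers from $A^p_\nu$ to $A^q_{\nu+q\gamma}$. It consists of the holomorphic functions $\phi$ for which
$$\|\phi\|_{\mathcal M}=\sup\big\{\|\Delta^\gamma\phi f\|_{q,\nu}:f\in A^p_\nu,\ \|f\|_{p,\nu}\le1\big\}<\infty .$$

\begin{theorem}\label{thm:mult}
Let $1\le q<p<\infty$, $\frac1s=\frac1q-\frac1p$ and $\gamma>\max_jm_j'/2$. Then $A^s_{\nu+s\gamma}\subset\mathcal M^{p,q}_{\nu,\gamma}$, and equality holds if and only if $p<p^*_\nu$.
\end{theorem}

\begin{proof}
H\"older's inequality gives $\|\phi\|_{\mathcal M}\le\|\Delta^\gamma\phi\|_{s,\nu}$, hence the inclusion. If $\phi$ is a multiplier, then $d\mu=|\Delta^\gamma\phi|^qdV_\nu$ satisfies \eqref{eq:C}, and $|\Delta^\gamma\phi|^q\lesssim\hat\mu_\delta$ by Lemma \ref{lem:local}. For $p<p_\nu^*$, Theorem \ref{thm:main}(ii) then gives $\Delta^\gamma\phi\in L^s_\nu$.

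Suppose now that $p\ge p^*_\nu$. Testing on the zero-free function $\kappa_\alpha(\cdot,ie)$, with $\alpha$ large, shows that $\|\cdot\|_{\mathcal M}$ dominates the supremum norm on each compact set. By Fatou's lemma, $\mathcal M^{p,q}_{\nu,\gamma}$ is therefore a Banach space. If it were equal to $A^s_{\nu+s\gamma}$, the two norms would be equivalent, by the open mapping theorem. So it suffices to find holomorphic functions $\phi_l$ with
\begin{equation}\label{eq:phil}
\|\Delta^\gamma\phi_l\|_{s,\nu}\gtrsim|F_l|^{1/s}\qquad\text{and}\qquad|F_l|^{-1/s}\|\phi_l\|_{\mathcal M}\longrightarrow0 .
\end{equation}

We first choose the exponents. Fix $\eta>0$ with $\gamma-\eta\ge\max_jm'_j/2$, and put $\nu'=\nu+s(\gamma-\eta)$. Then $2\nu'_j-m_j>sm_j'$ for all $j$, so $s<p^*_{\nu'}/2$. Fix $\alpha_1$ for which Lemma \ref{lem:sum} holds with the weight $\nu'$, $\rho=s$ and $\delta=1$. Next take $A>0$ with $A\eta-\omega_j>m_j/2$ for all $j$. By Lemma \ref{lem:FR}, we can fix $\alpha_0$ so large that the function
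$$\Theta(z)=\Delta^\eta(z)|\kappa_{\alpha_0}(z,ie)|$$
belongs to $L^A(\D,d\lambda)$. Lemma \ref{lem:local} gives $\Theta(z)^A\lesssim\int_{B_1(z)}\Theta^Ad\lambda$, so $\Theta(z)\to0$ as $d(z,ie)\to\infty$. Set $\alpha=\alpha_0+\alpha_1$.

For each $l$, let $\{z_k\}$ be a maximal $1$-separated subset of $F_l(ie)$, and write $z_k=g_k(ie)$ with $g_k\in F_l$. All generalized powers equal $1$ at $z_k$. The balls $B_{1/2}(z_k)$ are disjoint subsets of $F_l\overline{B_1(ie)}$, and the balls $B_2(z_k)$ cover this set. By the first assertion of Proposition \ref{prop:conc}, the number of points $z_k$ is thus comparable to $|F_l|$. Put
$$\phi_l=\sum_k\epsilon_k\kappa_\alpha(\cdot,z_k),\qquad\Psi_l=\Delta^{\gamma-\eta}\sum_k|\kappa_{\alpha_1}(\cdot,z_k)| .$$
By Khinchine's inequality and Lemma \ref{lem:local}(i), $\mathbb E|\Delta^\gamma\phi_l|^s\gtrsim1$ on each $B_{1/2}(z_k)$. We can therefore fix the signs so that the first part of \eqref{eq:phil} holds. By the choice of $\alpha_1$,
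$$\|\Psi_l\|_{s,\nu}\le C_1|F_l|^{1/s},$$
with $C_1$ independent of $l$.

Given $\varepsilon>0$, choose $R\geq 1$ such that $\Theta\le\varepsilon$ outside $B=\overline{B_R(ie)}$. By \eqref{eq:hom},
$$\Delta^\gamma(z)|\phi_l(z)|\le\sum_k\Theta(g_k^{-1}z)\,\Delta^{\gamma-\eta}(z)|\kappa_{\alpha_1}(z,z_k)| .$$
Terms with $d(z,z_k)\le R$ occur only when $z\in F_lB$, and Lemma \ref{lem:local} bounds their number and size in terms of $R$. In the other terms, $\Theta(g_k^{-1}z)\le\varepsilon$. Hence
$$\Delta^\gamma|\phi_l|\le C_R\,\chi_{F_lB}+\varepsilon\Psi_l .$$
Let $f\in A^p_\nu$ with $\|f\|_{p,\nu}\le1$. We apply Proposition \ref{prop:conc} to $|F_l|^{1/p}f$ for the first term, and H\"older's inequality for the second. This gives
$$\|\Delta^\gamma\phi_lf\|_{q,\nu}\le\big(C_R'\,\varepsilon_l^{a(q)/q}+C_1\varepsilon\big)|F_l|^{1/s}.$$
Thus $\limsup_l|F_l|^{-1/s}\|\phi_l\|_{\mathcal M}\le C_1\varepsilon$. As $\varepsilon$ is arbitrary, \eqref{eq:phil} follows.
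\end{proof}

We end by returning to tube domains over symmetric cones.

\begin{corollary}
Let $\D$ be the tube over an irreducible symmetric cone of rank $r\ge2$ in $\R^n$. Let $\nu>\frac nr-1$, $1\le q<p<\infty$ and $\frac1s=\frac1q-\frac1p$.
\begin{itemize}
\item[(i)] If $p<2+2\nu/(\frac nr-1)$, then $T_g$ is bounded from $A^p_\nu$ to $\mathcal B^q_\nu$ if and only if $g\in\mathcal B^s_\nu$.
\item[(ii)] If $p\ge2+2\nu/(\frac nr-1)$, there is a holomorphic function $g\notin\mathcal B^s_\nu$ such that $T_g$ is bounded from $A^p_\nu$ to $\mathcal B^q_\nu$.
\end{itemize}
\end{corollary}

\begin{proof}
By definition, $T_g$ is bounded if and only if $\Box^ng\in\mathcal M^{p,q}_{\nu,n}$, and $g\in\mathcal B^s_\nu$ if and only if $\Box^ng\in A^s_{\nu+sn}$. Every holomorphic function on $\D$ is of the form $\Box^ng$ with $g$ holomorphic (see \cite[Section 4]{BBGRS}). Since $n>\frac nr-1=\max_jm_j'/2$, Theorem \ref{thm:mult} applies with $\gamma=n$.
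\end{proof}

\begin{thebibliography}{99}

\bibitem{BBGR} D. B\'ekoll\'e, A. Bonami, G. Garrig\'os and F. Ricci, \emph{Littlewood--Paley decompositions related to symmetric cones and Bergman projections in tube domains}, Proc. London Math. Soc. \textbf{89} (2004), 317--360.

\bibitem{BBGRS} D. B\'ekoll\'e, A. Bonami, G. Garrig\'os, F. Ricci and B. Sehba, \emph{Analytic Besov spaces and Hardy-type inequalities in tube domains over symmetric cones}, J. Reine Angew. Math. \textbf{647} (2010), 25--56; arXiv:0902.2928.

\bibitem{BT} D. B\'ekoll\'e and A. Temgoua Kagou, \emph{Reproducing properties and $L^p$-estimates for Bergman projections in Siegel domains of type II}, Studia Math. \textbf{115} (1995), 219--239.

\bibitem{CP1} M. Calzi and M. M. Peloso, \emph{Holomorphic function spaces on homogeneous Siegel domains}, Dissertationes Math. \textbf{563} (2021); arXiv:2009.11083.

\bibitem{CP2} M. Calzi and M. M. Peloso, \emph{Carleson and reverse Carleson measures on homogeneous Siegel domains}, Complex Anal. Oper. Theory \textbf{16} (2022); arXiv:2105.06342.

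\bibitem{CP3} M. Calzi and M. M. Peloso, \emph{Toeplitz and Ces\`aro-type operators on homogeneous Siegel domains}, arXiv:2105.06348.

\bibitem{CP4} M. Calzi and M. M. Peloso, \emph{Boundedness of Bergman projectors on homogeneous Siegel domains}, arXiv:2204.00463.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Clarendon Press, Oxford, 1994.

\bibitem{Gi1} S. G. Gindikin, \emph{Analysis in homogeneous domains}, Russian Math. Surveys \textbf{19} (1964), no.~4, 1--89.

\bibitem{Gi2} S. G. Gindikin, \emph{Invariant generalized functions in homogeneous domains}, Funct. Anal. Appl. \textbf{9} (1975), 50--52.

\bibitem{GI} P. Graczyk and H. Ishi, \emph{Riesz measures and Wishart laws associated to quadratic maps}, J. Math. Soc. Japan \textbf{66} (2014), 317--348; arXiv:1107.0147.

\bibitem{Gu} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

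\bibitem{I1} H. Ishi, \emph{Positive Riesz distributions on homogeneous cones}, J. Math. Soc. Japan \textbf{52} (2000), 161--186.

\bibitem{I2} H. Ishi, \emph{On symplectic representations of normal $j$-algebras and their application to Xu's realizations of Siegel domains}, Differential Geom. Appl. \textbf{24} (2006), 588--612.

\bibitem{L1} D. H. Luecking, \emph{Embedding theorems for spaces of analytic functions via Khinchine's inequality}, Michigan Math. J. \textbf{40} (1993), 333--358.

\bibitem{L2} D. H. Luecking, \emph{Embedding derivatives of Hardy spaces into Lebesgue spaces}, Proc. London Math. Soc. \textbf{63} (1991), 595--619.

\bibitem{NS} C. Nana and B. F. Sehba, \emph{Carleson embeddings and two operators on Bergman spaces of tube domains over symmetric cones}, Integral Equations Operator Theory \textbf{83} (2015), 151--178; arXiv:1408.3072.

\bibitem{PS} I. I. Pyatetskii-Shapiro, \emph{Automorphic Functions and the Geometry of Classical Domains}, Gordon and Breach, New York, 1969.

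\bibitem{S} B. F. Sehba, \emph{Bergman-type operators in tubular domains over symmetric cones}, Proc. Edinb. Math. Soc. \textbf{52} (2009), 529--544.

\end{thebibliography}
\end{document}
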